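\documentclass{amsart}
\usepackage{amssymb,mathrsfs,tikz}
\usepackage[a4paper,left=2.25cm,right=2.25cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}
\DeclareMathOperator\Mat{Mat}
\DeclareMathOperator\rank{rank}
\DeclareMathOperator\gr{gr}
\newcommand\CC{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\OO{\mathcal O}
\newcommand\XX{\mathcal X}
\newcommand\FF{\mathcal F}
\newcommand\KK{\mathcal K}
\renewcommand\SS{\mathscr S}
\newcommand\tp{\mathcal W}
\newcommand\bt{\mathcal E}
\newcommand\g{\mathfrak g}
\newcommand\gt{\tilde{\mathfrak g}}
\newcommand\bb{\mathfrak b}
\newcommand\pp{\mathfrak p}
\newcommand\degen\rightsquigarrow
\newcommand\defn[1]{{\bf #1}}
\tikzset{pipe/.style={blue,very thick}}
\def\tilej{\draw[pipe] (0,.5) arc (-90:0:.5);}
\def\tiler{\draw[pipe] (.5,0) arc (180:90:.5);}
\def\tileh{\draw[pipe] (0,.5) -- (1,.5);}
\def\tilev{\draw[pipe] (.5,0) -- (.5,1);}
\def\tilea{\tilej\tiler}\def\tilec{\tileh\tilev}\def\tileo{}
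\newcommand\pd[1]{\begin{tikzpicture}[scale=.45,baseline=(current bounding box.center)]
\foreach \row [count=\ii] in {#1}{\foreach \tl [count=\jj] in \row{
\begin{scope}[shift={(\jj,-\ii)}]\draw[gray] (0,0) rectangle (1,1);
\csname tile\tl\endcsname\end{scope}}}\end{tikzpicture}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}
\newtheorem*{ex*}{Example}
\numberwithin{equation}{section}

\title{Hybrid pipe dreams and Cohen--Macaulay modules on the lower-upper scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Knutson and Zinn-Justin degenerated each lower-upper variety to a union of
complete intersections indexed by hybrid generic pipe dreams, and thereby
computed its equivariant cohomology class. They conjectured that the limit has
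no embedded components. We show that it can have them, already for $6\times6$
matrices, and that they disappear if one degenerates a module rather than a ring.

Specifically, each lower-upper variety carries a Cohen--Macaulay module of rank
one which degenerates, for every hybridization, to the direct sum of the
co\"ordinate rings of the complete intersections, twisted by explicit
characters. This lifts the pipe dream formula to equivariant $K$-theory. For
square matrices the module is the structure sheaf, and we prove that all square
lower-upper varieties are normal and Cohen--Macaulay.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Prior degenerations}
Matrix Schubert varieties degenerate to reduced unions of co\"ordinate spaces,
indexed by classic pipe dreams \cite{KM}. Since the limit is known as a scheme,
it yields $K$-polynomials and Cohen--Macaulayness as well as multidegrees.

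The \emph{lower-upper varieties} of \cite{Kn} project onto matrix Schubert
varieties. The main theorem of \cite{KZ}, partly announced in \cite{KZann},
degenerates them to unions of complete intersections. There the limit is
determined only up to embedded components, conjectured to be absent, and so the
resulting formula is one in cohomology.

More is known about a close relative of the identity component, the commuting
scheme. Garbali and Zinn-Justin \cite{GZ} gave a lattice path formula for its
$K$-polynomial assuming that it is Cohen--Macaulay. Sempliner and Yang \cite{SY}
recently proved it normal and Cohen--Macaulay, using the categorical local
Langlands correspondence. We know of no corresponding results for general
lower-upper varieties. In this paper we supply them in the square case, give a
version for modules in the rectangular case, and disprove the conjecture.

\subsection{Lower-upper varieties and their pipe dreams}\label{ssec:recall}
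This subsection collects what we need from \cite{KZ}.

\subsubsection{The varieties}
Let $m\le n$, let $\XX=\Mat(m,n,\CC)\times\Mat(n,m,\CC)$, and let $R$ be its
co\"ordinate ring. We identify sheaves on affine varieties with modules. Let
$B_-\subset GL_m$ and $B_+\subset GL_n$ be the lower and upper triangular
subgroups, with Lie algebras $\bb_\mp$. The \defn{lower-upper scheme} is
\[ E=\{(X,Y)\in\XX:\ XY\in\bb_-,\ YX\in\bb_+\}. \]
The group $GL_m\times GL_n$ acts on $\XX$ by $(g,h)(X,Y)=(gXh^{-1},hYg^{-1})$,
and $(\CC^\times)^2$ scales $X$ and $Y$. The subgroup
$\mathbf B=B_-\times B_+\times(\CC^\times)^2$ preserves $E$. Under its diagonal
torus $T$, we write the characters of the functions $X_{ij}$ and $Y_{ji}$ as
$a_i/b_j$ and $qb_j/a_i$. (In the variables of \cite{KZ}, $a_i=e^{A+x_i}$,
$b_j=e^{y_j}$, $q=e^{A+B}$.) The twist of a module $N$ by a character $\chi$ is
written $\chi N$.

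Let $\SS_{m,n}$ be the set of injections $\{1,\dots,m\}\to\{1,\dots,n\}$, also
viewed as partial permutation matrices. Put $r_i=(i\ i+1)$ and $t_i=(XY)_{ii}$.
The following facts are in \cite[proposition 1 and \S2]{KZ}.
\begin{enumerate}
\item[(E1)] The components $E_\pi$ of $E$ are indexed by $\pi\in\SS_{m,n}$ and
have dimension $m(n+1)$. The variety $E_\pi$ is the closure of the locus in $E$
where the $t_i$ are distinct and nonzero and $(YX)_{\pi(i)\pi(i)}=t_i$.
\item[(E2)] The two projections of $E_\pi$ are $\overline{B_-\pi B_+}$ and
$\overline{B_+\pi^TB_-}$. If $\sigma$ is decreasing, then $E_\sigma$ is the
linear space where $X_{ij}=0$ for $j<\sigma(i)$ and $Y_{ji}=0$ for $j>\sigma(i)$.
\item[(E3)] For any partial permutation matrix $\rho$, the locus in $E$ where
$X\in B_-\rho B_+$ is irreducible of dimension $mn+\rank\rho$.
\item[(E4)] Let $\gamma_m,\gamma_n$ be the longest permutations. The involution
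$\iota(X,Y)=(\gamma_mY^T\gamma_n,\gamma_nX^T\gamma_m)$ takes $E_\pi$ to
$E_{\bar\pi}$, where $\bar\pi=\gamma_n\pi\gamma_m$. It acts on characters by
$a_i\mapsto q/a_{m+1-i}$, $b_j\mapsto 1/b_{n+1-j}$, $q\mapsto q$.
\end{enumerate}

\subsubsection{The pipe dreams}
A \defn{hybridization} $\beta\in\{\tp,\bt\}^m$ assigns a type to each row of an
$m\times n$ grid, from the top down. Rows of type $\tp$ are filled with the tiles
\[
\underbrace{\pd{{a}}\quad\pd{{j}}\quad\pd{{r}}}_{\text{elbow}}\qquad
\underbrace{\pd{{c}}\quad\pd{{h}}\quad\pd{{v}}}_{\text{straight}}\qquad
\underbrace{\pd{{o}}}_{\text{blank}}
\]
and rows of type $\bt$ with their left-right mirror images. We call the first
elbow a \defn{bump}, and the straight tiles \defn{crossing}, \defn{horizontal}
and \defn{vertical}. In a \defn{hybrid generic pipe dream} the tiles match along
edges, one pipe enters each $\tp$ row from the West and each $\bt$ row from the
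East, and all other pipe ends are on the North side. From the top down, the
pipes entering $\tp$ rows are numbered $1,2,\dots$, and those entering $\bt$
rows $m,m-1,\dots$. Let $\varphi(p)$ be the number of the pipe entering row $p$.
The \defn{connectivity} is $\pi$ if each pipe $i$ ends in column $\pi(i)$.

To the square in row $p$ and column $j$ attach the product $X_{ij}Y_{ji}$, where
$i=\varphi(p)$. \defn{Downstream} means East in a $\tp$ row and West in an $\bt$
row. The \defn{flux} through a horizontal edge is the sum of the products below
it in its column. The flux through a vertical edge is the sum of those
downstream of it in its row. Each tile has an \defn{equation}:
\begin{itemize}
\item $X_{ij}$, for a straight tile in a $\tp$ row or a blank in an $\bt$ row;
\item $Y_{ji}$, for a blank in a $\tp$ row or a straight tile in an $\bt$ row;
\item the flux through its downstream edge minus that through its South edge,
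for an elbow.
\end{itemize}
Let $V_\delta\subset\XX$ be defined by the equations of the tiles of $\delta$.
Flux is conserved at each square, so these equations make it equal to $t_i$
along pipe $i$ and to $0$ on empty edges. Thus $V_\delta$ is the scheme of
\cite[\S5]{KZ}. It is shown there to be a variety and a complete intersection,
with $m$ of the elbow equations redundant.

If $\beta_1=\tp$, the degeneration of \cite{KZ} begins by taking the initial
ideal for the weights $j$ on $X_{1j}$ and $-j$ on $Y_{j1}$. If $\beta_1=\bt$,
this step is conjugated by $\iota$. One then repeats with the remaining rows.
By \cite[theorem 2]{KZ}, the limit $D^\beta_\pi$ of $E_\pi$ is generically
reduced with underlying set $\bigcup_\delta V_\delta$, where $\delta$ runs over
the pipe dreams of type $\beta$ and connectivity $\pi$. In particular
$[E_\pi]=\sum_\delta[V_\delta]$ in $H_T^*(\XX)$.

\subsection{Degenerating modules}
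Consider a grading of $R$ in which the variables are homogeneous and
$\deg X_{ij}=-\deg Y_{ji}$; the zero grading is allowed. Let $N$ be a finitely
generated $T$-equivariant module. Suppose it has an exhaustive, separated,
increasing filtration by $T$-stable subspaces, compatible with the grading, such
that $\gr N$ is finitely generated. The Rees module is then a flat
$T$-equivariant family joining $N$ to $\gr N$. We write $N\degen N'$, and say
that $N$ \defn{degenerates} to $N'$, if $N'$ is reached in finitely many such steps.

Call a tile carrying two pipes \defn{inverted} if the pipe with the larger
number leaves it further to the left, that is, through the North edge in a $\tp$
row or the West edge in an $\bt$ row. The \defn{twist} of a tile in row $p$ and
column $j$, with $i=\varphi(p)$, is $1$ except in the following cases:
\begin{equation}\label{eq:twists}
\begin{array}{c|cccc}
&\text{horizontal}&\text{vertical}&\text{noninverted crossing}&\text{inverted bump}\\\hline
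\tp& a_i^{-1}& qb_j& q& a_i/b_j\\
\bt& a_i& b_j^{-1}& q& qb_j/a_i
\end{array}
\end{equation}
Define $\chi_\delta$ to be the product of the twists of the tiles of $\delta$,
multiplied by
\[
\chi_\beta=\prod_{p:\,\beta_p=\tp}\Big(a_{\varphi(p)}^{\,n-m+p-1}\prod_{p'>p}a_{\varphi(p')}^{-1}\Big).
\]
If $m=n$ and $\beta$ is constant, then $\chi_\beta=1$.

\begin{thm}\label{thm:main}
For each $\pi\in\SS_{m,n}$ there is a $\mathbf B$-equivariant coherent sheaf
$M_\pi$ on $E_\pi$ with these properties.
\begin{enumerate}
\item $M_\pi$ is maximal Cohen--Macaulay of rank one.
\item If $m=n$, then $M_\pi=\OO_{E_\pi}$, and $E_\pi$ is normal and Cohen--Macaulay.
\item For every hybridization $\beta$,
\[ M_\pi\ \degen\ \bigoplus_\delta\chi_\delta\,\OO_{V_\delta}, \]
the sum being over the pipe dreams of type $\beta$ and connectivity $\pi$.
\item For every $\beta$, the class of $M_\pi$ in $K_T(\XX)$ is
\[ (1-q)^{-m}\sum_\delta\chi_\delta\prod_{\text{tiles of }\delta}
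\big(1-\text{character of the equation of the tile}\big). \]
\end{enumerate}
\end{thm}

Since $M_\pi$ has rank one, the lowest-order term of \textit{(4)} is the
cohomological formula of \cite{KZ}. The direct sum in \textit{(3)} cannot be
replaced by the structure sheaf of the union:

\begin{thm}\label{thm:emb}
Suppose that $\beta$ has six equal letters, as it must when $m\ge11$. Then
$D^\beta_\pi$ has embedded components for some $\pi$. For such $\pi$, the
reduced union $\bigcup_\delta V_\delta$ does not have the Hilbert function of
$E_\pi$. When $m=n=6$ one can take $\pi=214365$.
\end{thm}

\begin{ex*}
For $m=n=2$, $\pi=12$ and $\beta=(\tp,\tp)$, the pipe dreams are
\[ \pd{{a,j},{j,o}}\quad\text{with }\chi_\delta=1,\qquad\qquad
\pd{{j,v},{h,j}}\quad\text{with }\chi_\delta=qb_2/a_2. \]
For $m=n=3$, $\pi=123$ and $\beta=(\tp,\tp,\tp)$ there are eight. Setting
$a_i=z$, $b_j=1$, $q=z^2$, we find that $E_{123}$ has $h$-polynomial
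\[ z^3+3z^2(1+z)+2z(1+z)^2+(1+z)^3+z(1+z)^3=1+6z+13z^2+10z^3+z^4. \]
\end{ex*}

\begin{rmk*}
For $m<n$ the module $M_\pi$ need not be cyclic: for $\pi=13\in\SS_{2,3}$, its
part of lowest degree has character $a_1+a_2$. We do not decide whether the
rectangular $E_\pi$ are themselves Cohen--Macaulay.
\end{rmk*}

We construct $M_\pi$ with the braid group action of Bezrukavnikov and Riche
\cite{Ri,BR} (see also \cite{KT} in type A), which takes the place of the
divided difference recurrence of \cite[\S4]{KZ}. The idea of degenerating a
sheaf to a direct sum of cyclic modules, one for each lattice configuration,
comes from \cite{KZGG}, where it is carried out for certain smooth conormal
varieties. The filtration in \S\ref{ssec:square} is a module analogue of
geometric vertex decomposition \cite{KMY}. The twists in $\tp$ rows are a
variant of the trigonometric weights used in \cite{GZ}.

\section{Braid functors}
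\subsection{The Steinberg variety}
Let $G$ be a general linear group with Borel subgroup $B$, and let
$\mu:\gt=G\times^B\bb\to\g$ be the Grothendieck--Springer map. The Steinberg
variety $Z=\gt\times_\g\gt$ is a local complete intersection of dimension
$\dim\g$. Its components $Z_w$ are indexed by permutations, according to the
generic relative position of the two flags, and $Z_1$ is the diagonal.

A \defn{kernel} is a bounded $G\times\CC^\times$-equivariant complex of coherent
sheaves on $\gt\times\gt$ with cohomology supported on $Z$. Here $\CC^\times$
scales $\g$, and linear functions have character $q$. Kernels compose by
convolution $\star$. For a simple reflection $s$, let
$\OO'_{Z_s}\subset\OO_{Z_s}$ be the ideal of the divisor where the two flags agree.

\begin{thm}\label{thm:BR}\
\begin{enumerate}
\item {\rm\cite[\S\S1--2]{BR}} With the appropriate convention for relative position,
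$\OO_{Z_v}\star\OO_{Z_w}\cong\OO_{Z_{vw}}$ whenever $\ell(vw)=\ell(v)+\ell(w)$.
Each $Z_w$ is Cohen--Macaulay.
\item {\rm\cite[lemma 1.5.1]{BR}, \cite[\S5.3]{Ri}}
$\OO'_{Z_s}\star\OO_{Z_s}\cong q\,\OO_{Z_1}$.
\item {\rm\cite[\S2.3]{BHS}} Each $Z_w$ is normal.
\end{enumerate}
\end{thm}
(In \cite{BR} the group is semisimple, and the center of $\g$ only adds a factor
$\CC$. The sheaf $\OO'_{Z_s}$ is written there as $\OO_{Z_s}(-\rho,\rho-\alpha)$.)

If $S$ is a smooth $G$-variety, kernels act on $G$-equivariant complexes on
$\gt\times S$, or equivalently on $B$-equivariant complexes on $\bb\times S$.
Equivariance for a commuting group is carried along. We use three standard properties.
\begin{itemize}
\item Over the regular semisimple locus, $Z_s$ is the graph of the involution
exchanging two consecutive eigenlines.
\item $R\mu_*(\OO_{Z_s}\star\FF)\cong R\mu_*\FF$, since each projection
$Z_s\to\gt$ is a blowup with smooth center.
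\item $\OO_Z\star\FF\cong L\mu^*R\mu_*\FF$, since the fiber product $Z$ has the
expected dimension. The map to $\FF$ induced by $\OO_Z\to\OO_{Z_1}$ is the
adjunction map.
\end{itemize}

\subsection{A single reflection}\label{ssec:rankone}
Let $P\supset B$ be the minimal parabolic subgroup attached to $s$, and let $y$
be the matrix entry on $\pp$ that cuts out $\bb$. Inside
$\tilde\pp=P\times^B\bb\subset\PP^1\times\pp$, let $o\cong\bb$ be the fiber over
the base point of $\PP^1=P/B$. The divisor of $y$ on $\tilde\pp$ is $o+o'$,
where $o'$ is the part of $Z_s$ on which one given flag is the standard one.

A complex $\FF$ as above gives a complex $\tilde\FF$ on $\tilde\pp\times S$.
Define $F_k=F_k\FF$ to be the derived pushforward of $\tilde\FF\otimes\OO(ko)$
to $\pp\times S$. The ideal of $o'$ is $y\,\OO(o)$. Restriction to $o$ and to
$o'$ therefore gives distinguished triangles
\begin{gather}
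F_{k-1}\longrightarrow F_k\longrightarrow\FF\otimes\OO(ko)|_o,\label{eq:tri1}\\
F_1\xrightarrow{\ y\ }F_0\longrightarrow\OO_{Z_s}\star\FF,\qquad\qquad
F_0\xrightarrow{\ y\ }F_{-1}\longrightarrow\OO'_{Z_s}\star\FF.\label{eq:tri2}
\end{gather}
The last term of \eqref{eq:tri1} is a twist of $\FF$ by a character. In
\eqref{eq:tri2} we have suppressed the twist of the first term by the character of $y$.

\subsection{Rows and columns}
From now on we consider bounded $\mathbf B$-equivariant complexes of coherent
sheaves on $\bb_-\times\XX\times\bb_+$, with cohomology supported on the copy
$\{(XY,X,Y,YX)\}$ of $E$. Kernels for $GL_m$ act on them, and so do kernels for
$GL_n$. Write $\mathsf R_i$ for the action of $\OO_{Z_{r_i}}$ for $GL_m$, and
$\mathsf C_j,\mathsf C_j'$ for the actions of $\OO_{Z_{r_j}},\OO'_{Z_{r_j}}$ for $GL_n$.

Row and column operations concern different factors of
$\gt_m\times\XX\times\gt_n$. By base change, the action of a $GL_m$-kernel
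commutes with $\mathsf C_j$, with $\mathsf C_j'$, and with the functors $F_k$
for $GL_n$. All the supports that occur are finite over $\XX$, so by pushing
forward we may also regard our complexes as coherent complexes on $\XX$.

\section{The modules $M_\pi$}
\subsection{Definition}
Call column $j$ \defn{empty} for $\pi$ if it is not in the image of $\pi$. Let
$k_i(\pi)$ be the number of empty columns to the right of $\pi(i)$, and put
$a^{k(\pi)}=\prod_ia_i^{k_i(\pi)}$ and $|k(\pi)|=\sum_ik_i(\pi)$. Define
\begin{equation}\label{eq:def}
M_\sigma=a^{k(\sigma)}\OO_{E_\sigma}\quad\text{if $\sigma$ is decreasing},\qquad\qquad
M_{\pi r_i}=\mathsf R_iM_\pi\quad\text{if }\pi(i)>\pi(i+1).
\end{equation}
This is consistent by theorem \ref{thm:BR}: we have
$M_\pi=\OO_{Z_w}\star M_\sigma$, where $\sigma$ is the decreasing rearrangement
of $\pi$ and $w$ is the sorting permutation. Until corollary \ref{cor:CM},
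$M_\pi$ is only known to be a complex.

If we append an empty column $n+1$, then $E_\sigma$ is multiplied by a
$GL_m$-invariant linear space. Hence, for any $GL_m$-kernel $\KK$, the effect on
$\KK\star M_\pi$ is
\begin{equation}\label{eq:pad}
\KK\star M_\pi\ \longmapsto\ a_1\cdots a_m\,(\KK\star M_\pi)\otimes
\CC[X_{1,n+1},\dots,X_{m,n+1}],
\end{equation}
with the new entries of $Y$ acting by zero.

\begin{lem}\label{lem:easy}\
\begin{enumerate}
\item On the open set where the $t_i$ are distinct, $E_\pi$ is smooth and
$M_\pi$ is a line bundle on it.
\item Let $m=n$, and let $\Omega=\{(X,Y):\det X\ne0,\ YX\in\bb_+\}$. Over
$\det X\neq0$, the complex $\KK\star M_{\gamma_n}$, in its $GL_m$-equivariant
form, is the pullback of $\KK$ along a smooth map $\gt\times\Omega\to\gt\times\gt$.
\item $\iota M_\pi\cong q^{|k(\pi)|}(a_1\cdots a_m)^{m-n}M_{\bar\pi}$.
\end{enumerate}
\end{lem}
\begin{proof}
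Part \textit{(1)} is clear for decreasing $\pi$. On this open set $\mathsf R_i$
is transport along an involution which exchanges $t_i$ with $t_{i+1}$ and
preserves $YX$. By (E1) it carries the part of $GL_m\times^{B_-}E_\pi$ in the
open set to that of $GL_m\times^{B_-}E_{\pi r_i}$.

For \textit{(2)}, the map $\Omega\to\gt$, $(X,Y)\mapsto(X\bb_+X^{-1},XY)$, is a
$B_+$-torsor. The points with $X\bb_+X^{-1}=\bb_-$ form
$\Omega\cap E_{\gamma_n}$. This proves the claim for $\KK=\OO_{Z_1}$, and flat
base change gives the rest.

For \textit{(3)}, the decreasing case follows from (E4) and
$k_i(\sigma)+k_{m+1-i}(\bar\sigma)=n-m$. The map $\iota$ sends $XY$ to
$\gamma_m(XY)^T\gamma_m$. The corresponding automorphism of $\gt$ exchanges
$Z_{r_i}$ and $Z_{r_{m-i}}$, so $\iota$ exchanges $\mathsf R_i$ and $\mathsf R_{m-i}$.
\end{proof}

\subsection{Column relations}
The twist in \eqref{eq:def} was chosen so that the characters in the next
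statement do not involve the $a_i$.

\begin{prop}\label{prop:col}
Let $\pi\in\SS_{m,n}$, $1\le j<n$, and $\pi'=r_j\pi$.
\begin{enumerate}
\item[(a)] If columns $j$ and $j+1$ are both empty, then $F_{-1}M_\pi=0$.
\item[(b)] If only $j$ is empty, then $\mathsf C_j'M_\pi\cong b_j^{-1}M_{\pi'}$.
\item[(c)] If only $j+1$ is empty, then $\mathsf C_j'M_\pi\cong qb_{j+1}M_{\pi'}$.
\item[(d)] If neither is empty and $\pi^{-1}(j)>\pi^{-1}(j+1)$, then $\mathsf C_jM_\pi\cong M_{\pi'}$.
\item[(e)] If neither is empty and $\pi^{-1}(j)<\pi^{-1}(j+1)$, then $\mathsf C_j'M_\pi\cong qM_{\pi'}$.
\end{enumerate}
\end{prop}
\begin{proof}
Case (e) follows from (d) and theorem \ref{thm:BR}\textit{(2)}. Let $\sigma$ be
the decreasing rearrangement of $\pi$, and let $P\subset GL_n$ be the parabolic
subgroup for $r_j$.

In cases (a)--(c), $\sigma'=r_j\sigma$ is decreasing, and the same row functors
lead from $M_\sigma$ to $M_\pi$ and from $M_{\sigma'}$ to $M_{\pi'}$. So we may
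assume $\pi=\sigma$. In case (a), $E_\sigma$ is $P$-invariant, and $F_{-1}=0$
because $\OO_{\PP^1}(-1)$ has no cohomology.

In cases (b) and (c), let $i$ be the index with $\sigma(i)\in\{j,j+1\}$. The
spaces $E_\sigma$ and $E_{\sigma'}$ are hyperplanes in their sum $\Lambda$,
which is $P$-invariant. Their equations $f,f'$ are $X_{ij},Y_{j+1,i}$ in case
(b), and $Y_{j+1,i},X_{ij}$ in case (c). On $\Lambda$ we have
$y=(YX)_{j+1,j}=ff'$. The map $P\times^{B_+}E_\sigma\to\Lambda$ is the blowup of
a linear subspace of codimension two, so $F_0\OO_{E_\sigma}=\OO_\Lambda$. Then
$F_{-1}\OO_{E_\sigma}=f\OO_\Lambda$ by \eqref{eq:tri1}. By \eqref{eq:tri2},
\[ \mathsf C_j'\OO_{E_\sigma}=f\OO_\Lambda/ff'\OO_\Lambda, \]
which is $\OO_{E_{\sigma'}}$ twisted by $a_i/b_j$ in case (b), and by
$qb_{j+1}/a_i$ in case (c). It remains to note that
$a^{k(\sigma')}/a^{k(\sigma)}$ is $a_i$ in case (b) and $a_i^{-1}$ in case (c).

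In case (d) we have $\sigma(i)=j+1$ and $\sigma(i+1)=j$ for some $i$, so
$r_j\sigma=\sigma r_i$. Since $\pi'$ has one inversion fewer than $\pi$, the row
functors leading from $M_\sigma$ to $M_\pi$ also lead from $\mathsf R_iM_\sigma$
to $M_{\pi'}$. Since $k_i(\sigma)=k_{i+1}(\sigma)$, the twist by $a^{k(\sigma)}$
commutes with $\mathsf R_i$. So it suffices to show that
$\mathsf C_j\OO_{E_\sigma}\cong\mathsf R_i\OO_{E_\sigma}$.

Consider the $2\times2$ blocks of $X$ and $Y$ with indices $i,i+1$ and $j,j+1$.
The other entries contribute a linear factor which is invariant under both copies
of $GL_2$ and does not enter either function $y$. We may thus take $m=n=2$ and
$E_\sigma=\{X_{11}=Y_{22}=0\}$. Then $P\times^{B_+}E_\sigma$ is $\CC^4$ times
the total space of $\OO_{\PP^1}(-1)^{\oplus2}$, and it resolves the quadric
$(XY)_{12}=0$. In an affine co\"ordinate $x$ on $\PP^1$ with pole at the base
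point, its equations are $X_{12}=-xX_{11}$ and $Y_{12}=xY_{22}$. The complexes
$F_0$ and $F_1$ are sheaves: $F_0$ is the co\"ordinate ring of the quadric, and
$F_1=F_0+xF_0$. Now $y=(YX)_{21}$ and $xy=X_{21}Y_{12}-X_{12}Y_{21}$, so
\[ \mathsf C_1\OO_{E_\sigma}=F_0/yF_1
=R\big/\big((XY)_{12},\ (YX)_{21},\ X_{21}Y_{12}-X_{12}Y_{21}\big). \]
The map $(X,Y)\mapsto(X^T,Y^T)$ exchanges $\mathsf C_1$ with $\mathsf R_1$, and
it preserves both $E_\sigma$ and this ideal.
\end{proof}

\section{Cohen--Macaulayness and normality}
\subsection{Moving along column operations}
Say that a complex on $\XX$ is \defn{$d$-bounded} at a point if its derived
fiber there has cohomology only in degrees $[-d,0]$. We allow $d=\infty$. This
is an open condition on the point, and it is preserved by extensions.

\begin{lem}\label{lem:line}
Let $P\subset GL_n$ be the parabolic subgroup for $r_j$, and let $z\in\XX$.
Suppose that $\FF$ is $d$-bounded at $z$, and that $F_k\FF$ is $(d-1)$-bounded
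at $z$ for some $k$. Then $\FF$ is $d$-bounded at every point of $Pz$.
\end{lem}
\begin{proof}
Push $\tilde\FF\otimes\OO(ko)$ forward to $\PP^1\times\XX$, and let $\mathcal T$
be its derived restriction to $\PP^1\times\{z\}$. The derived fiber of
$\mathcal T$ at $gB_+$ is that of $\FF$ at $g^{-1}z$, and $R\Gamma(\mathcal T)$
is the derived fiber of $F_k\FF$ at $z$.

As a complex on a smooth curve, $\mathcal T$ is a direct sum of shifted vector
bundles and torsion sheaves. A vector bundle contributes to the fiber at the
base point, so it lies in a degree in $[-d,0]$. A nonzero torsion sheaf has
sections, so it lies in a degree $i\in[-d+1,0]$. It contributes to derived
fibers only in degrees $i-1$ and $i$.
\end{proof}

The next proposition reduces questions at the origin to questions about invertible $X$.

\begin{prop}\label{prop:move}
Let $\KK$ be a $GL_m$-kernel. Suppose that $\KK\star M_\pi$ is $d$-bounded at
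$(I_m,0)$ for every $\pi\in\SS_{m,m}$. Then for all $n\ge m$ and
$\pi\in\SS_{m,n}$, it is $(d+m(n-m))$-bounded everywhere.
\end{prop}
\begin{proof}
At a point with $Y=0$, the operation \eqref{eq:pad} tensors the derived fiber
with an exterior algebra on $m$ generators of degree $-1$. So a complex is
$e$-bounded before it if and only if it is $(e+m)$-bounded after it, whatever
the new column of $X$.

Work with $n+m$ columns and put $e=d+mn$. Let $U$ be the set of
$X\in\Mat(m,n+m,\CC)$ such that $\KK\star M_\rho$ is $e$-bounded at $(X,0)$ for
\emph{every} $\rho\in\SS_{m,n+m}$.

First, $(I_m\,|\,0)\in U$. If $\rho$ has image $\{1,\dots,m\}$, use the
hypothesis and \eqref{eq:pad}. Otherwise its decreasing rearrangement has
$\sigma(1)>m$. The leftmost maximal minor of $X$ then vanishes on
$GL_m\cdot E_\sigma$, which contains the support of $\KK\star M_\rho$.

Next, $U$ is invariant under the parabolic subgroup for each $r_j$. Let $X\in U$
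and $\FF=\KK\star M_\rho$; we check the hypothesis of lemma \ref{lem:line} at
$(X,0)$. The relations of proposition \ref{prop:col} remain true after applying
$\KK$. In case (a), take $k=-1$. In the other cases, let $\mathcal G$ be the
cone of $y:F_0\to F_0$. This map factors both as
\[ F_0\longrightarrow F_1\xrightarrow{\ y\ }F_0\qquad\text{and as}\qquad
F_0\xrightarrow{\ y\ }F_{-1}\longrightarrow F_0. \]
Apply the octahedral axiom to the first factorization in case (d), and to the
second otherwise. By \eqref{eq:tri1} and \eqref{eq:tri2}, $\mathcal G$ is an
extension of twists of $\KK\star M_\rho$ and $\KK\star M_{r_j\rho}$. So it is
$e$-bounded at $(X,0)$.

The function $y$ agrees with $(YX)_{j+1,j}$ on the support of $F_0$, so it acts
nilpotently on the derived fiber of $F_0$ at $(X,0)$. If that fiber has
cohomology in degree $i$, then the fiber of $\mathcal G$ has cohomology in both
degrees $i-1$ and $i$. Hence $F_0$ is $(e-1)$-bounded at $(X,0)$, as required.

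These parabolic subgroups generate $GL_{n+m}$, so $(0\,|\,I_m)\in U$. Removing
the last $m$ columns by \eqref{eq:pad}, we see that for $\pi\in\SS_{m,n}$ the
complex $\KK\star M_\pi$ is $(e-m^2)$-bounded at the origin. Openness and
scaling invariance extend this to all of $\XX$.
\end{proof}

\begin{cor}[part \textit{(1)} of theorem \ref{thm:main}]\label{cor:CM}
$M_\pi$ is a maximal Cohen--Macaulay $\OO_{E_\pi}$-module of rank one.
\end{cor}
\begin{proof}
Take $\KK=\OO_{Z_1}$. By lemma \ref{lem:easy}\textit{(2)} and the
Cohen--Macaulayness of $Z_w$, the proposition applies with $d=m(m-1)$. So
$M_\pi$ is locally a complex of free modules in degrees $[-m(n-1),0]$. It is
supported on $E$, which has codimension $m(n-1)$. By the acyclicity lemma it is
a module in degree $0$, Cohen--Macaulay of that codimension.

Its associated points are therefore generic points of components of $E$, where
the $t_i$ are distinct. By lemma \ref{lem:easy}\textit{(1)}, only $E_\pi$
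occurs, with length one. Since $M_\pi$ embeds in its stalk at that point, it is
killed by the ideal of $E_\pi$ in $\bb_-\times\XX\times\bb_+$.
\end{proof}

\subsection{The square case}
In this subsection $m=n$. Let $E^+\subset\XX$ be the subscheme where $YX$ is
upper triangular.

\begin{lem}\label{lem:Eplus}
$E^+$ is a normal variety.
\end{lem}
\begin{proof}
It is cut out by $\binom n2$ quadrics, and $\binom n2$ further quadrics cut out
$E$, of codimension $2\binom n2$. So $E^+$ is a complete intersection. It is
smooth wherever $X$ or $Y$ is invertible. Let $\Sigma\subset E^+$ be the cone
where neither is.

If $\rho$ is a partial permutation of rank $n-1$, completed by the permutation
$\hat\rho$, then the locus of (E3) for $\rho$ contains the point
$(\rho,\hat\rho^T)\notin\Sigma$. By (E3), $\Sigma\cap E$ thus has codimension at
least $2$ in $E$. As $\dim\Sigma\le\dim(\Sigma\cap E)+\binom n2$, the same holds
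for $\Sigma$ in $E^+$. So $E^+$ is normal by Serre's criterion, and it is
connected because it is a cone.
\end{proof}

\begin{prop}[part \textit{(2)} of theorem \ref{thm:main}]
$M_\pi\cong\OO_{E_\pi}$, and $E_\pi$ is normal and Cohen--Macaulay.
\end{prop}
\begin{proof}
Let $\mathcal I\subset\OO_Z$ be the ideal of the diagonal, for $GL_m$. Put
$Q=R\mu_*M_\pi\cong R\mu_*M_{\gamma_n}$. There is a triangle
\[ \mathcal I\star M_\pi\longrightarrow L\mu^*Q\longrightarrow M_\pi. \]
Where $X$ is invertible, the second map is a smooth pullback of the adjunction
map $\OO_Z\star\OO_{Z_w}\to\OO_{Z_w}$. The source of the latter is the sheaf
$\OO_Z$, and its image contains the global section $1$, so it is surjective.
Hence $\mathcal I\star M_\pi$ is $\infty$-bounded there, for every $\pi$.

By proposition \ref{prop:move}, $\mathcal I\star M_\pi$ has no cohomology in
positive degrees anywhere. The same then holds for $L\mu^*Q$, and also for $Q$
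since $\mu$ is surjective. So $Q$ is a sheaf, and $\mu^*Q\to M_\pi$ is onto.

Now $Q$ is the pushforward of the structure sheaf along the proper map
$GL_n\times^{B_-}E_{\gamma_n}\to E^+$, which is an isomorphism over $\Omega$. By
lemma \ref{lem:Eplus}, $Q=\OO_{E^+}$, so that $\mu^*Q=\OO_E$ in
$\mathbf B$-equivariant form. Thus $M_\pi$ is an equivariant quotient of $R$. By
corollary \ref{cor:CM} it equals $\OO_{E_\pi}$, and $E_\pi$ is Cohen--Macaulay.

The variety $E_\pi$ is smooth where the $t_i$ are distinct. Where
$\prod_it_i=\det XY\ne0$ it is normal, by lemma \ref{lem:easy}\textit{(2)} and
theorem \ref{thm:BR}\textit{(3)}. The remaining points lie over a subset of
codimension $2$ under $t:E\to\CC^n$. By Serre's criterion, it suffices to show
that the fibers of $t$ have dimension at most $n^2$. By homogeneity we need only
consider $t=0$. There $XY$ and $YX$ are nilpotent, hence strictly triangular, so
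$Y$ is orthogonal to $\bb_-X+X\bb_+$ under the trace form. This fiber thus lies
in the union of the conormal bundles of the finitely many $B_-\times B_+$-orbits
on $\Mat(n,n,\CC)$, each of dimension $n^2$.
\end{proof}

\begin{rmk*}
The commuting variety has a generically reduced degeneration supported on
$E_{12\cdots n}$ \cite{Kn,KZann}. As $E_{12\cdots n}$ is normal, that limit is
reduced by Hironaka's lemma \cite[III.9.12]{Ha}. This recovers the normality and
Cohen--Macaulayness of the reduced commuting variety of $\mathfrak{gl}_n(\CC)$,
a part of the theorem of \cite{SY}, which we have not used.
\end{rmk*}

\section{The degeneration}\label{sec:degen}
We now prove part \textit{(3)} of theorem \ref{thm:main}. Suppose first that the
top row has type $\tp$. We will add an auxiliary column and move it from the East
side to the West side, each step producing one tile.

\subsection{Slices}
Let $X',Y'$ be $X,Y$ with the first row and the first column, respectively,
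removed. Let $\phi$ be a new variable of character $q$, which has degree $0$ in
all our degenerations. For $0\le j\le n$ set
\[ \phi_j=\phi+\sum_{l>j}X_{1l}Y_{l1},\qquad
R_j=\CC[X',\,Y',\,\phi_j,\,X_{1l},\,Y_{l1}\ (l\le j)]\subset R[\phi]. \]
Then $R_j=R_{j-1}[X_{1j},Y_{j1}]$ is a polynomial extension. Modulo $\phi$, the
$\phi_j$ are the fluxes through the vertical edges of the top row.

Consider pairs $(X,Y)$ with $X$ of size $m\times(n+1)$. At \defn{stage} $j$, name
the columns of $X$ and the rows of $Y$ by $1,\dots,j,*,j+1,\dots,n$, and let
\[ S_j=\{(X,Y):\ X_{1*}=1,\quad X_{i*}=0\ (i>1),\quad X_{1l}=0\ (l>j)\}. \]
Consider the subgroup of $B_-\times B_+$ that adds multiples of the first row to
the others, adds multiples of column $*$ to those on its right, and rescales
column $*$. The open set $X_{1*}\ne0$ is the product of this group with $S_j$.
So restriction of equivariant sheaves to $S_j$ is exact, and commutes with the
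pushforwards defining the $F_k$.

The torus $T$ acts on $S_j$ if we put $b_*=a_1$. Under scaling, all the
co\"ordinates of $S_j$ have positive degree. We regard $R_j$ as a ring of
functions on $S_j$, with $\phi_j=Y_{*1}$. For $\rho\in\SS_{m,n+1}$ let
\[ N^j_\rho=M_\rho|_{S_j}. \]
This is a finitely generated $R_j$-module, since the equations of $E$ determine
the remaining co\"ordinates: $Y_{l1}=0$ for $l>j$, and
$Y_{*i}=-\sum_{l\le j}X_{1l}Y_{li}$ for $i>1$.

One should picture $\rho$ as recording which pipes cross a cut through the top
row. The cut consists of the North edges of squares $1,\dots,j$, then one
vertical edge, then the South edges of squares $j+1,\dots,n$. By \eqref{eq:pad},
for $\pi\in\SS_{m,n}$ we start from
\begin{equation}\label{eq:start}
N^n_\pi=a_1\cdots a_m\,M_\pi,\qquad\text{with $\phi$ acting by zero.}
\end{equation}

\begin{lem}\label{lem:end}
If $\rho(1)\ne1$, then $N^0_\rho=0$. If $\rho(1)=1$, then
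$N^0_\rho\cong a_1^{n+1-m}M_{\rho^-}[\phi_0]$, where $\rho^-\in\SS_{m-1,n}$ is
given by $\rho^-(i)=\rho(i+1)-1$, and $M_{\rho^-}$ is taken in the variables $X',Y'$.
\end{lem}
\begin{proof}
If $\rho(1)\ne1$, the upper-left entry of $X$ vanishes on $E_\rho$. So let
$\rho(1)=1$. On $E\cap S_0$ we have $X=1\oplus X'$ and $Y=\phi_0\oplus Y'$,
whence $E_\rho\cap S_0=\CC\times E_{\rho^-}$ by (E1).

For $i\ge2$, the $GL_2$ acting on rows $i,i+1$ preserves $S_0$ and fixes
$\phi_0$. By \S\ref{ssec:rankone}, restriction to $S_0$ turns $\mathsf R_i$ into
the functor $\mathsf R_{i-1}$ for $(X',Y')$. We may therefore assume that
$\rho^-$ is decreasing. Since $N^0_\rho$ is a faithful module on
$\CC\times E_{\rho^-}$, it is enough to show that it is generated by one element
of character $a^{k(\rho)}$; note that $k_1(\rho)=n+1-m$.

Number the columns $1,\dots,n+1$ for the rest of this proof. Let $\rho_i$ be
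obtained from the word $\rho$ by moving its entry $1$ to place $i$. Then $\rho_m$
is decreasing and $M_{\rho_i}=\mathsf R_iM_{\rho_{i+1}}$. Let $z_i=(e_{i1},0)$,
where $e_{i1}$ is a matrix unit. We have $X_{i1}=0$ on $E_{\rho_{i+1}}$. So near
$z_i$ the map $P\times^{B_-}E_{\rho_{i+1}}\to\XX$ is a closed embedding, the
point of $\PP^1$ being determined by the nonzero vector $(X_{i1},X_{i+1,1})$. The
point above $z_i$ is $[r_i,z_{i+1}]$.

Near $z_i$, then, $F_0$ and $F_1$ are sheaves, and $M_{\rho_i}$ is a quotient of
$F_0$ by \eqref{eq:tri2}. Its fiber at $z_i$ is thus a quotient of the fiber of
$M_{\rho_{i+1}}$ at $z_{i+1}$, with $a_i$ and $a_{i+1}$ exchanged. By descending
induction, the fiber of $M_\rho$ at the origin $z_1$ of $S_0$ is spanned by one
vector of character $a^{k(\rho)}$. The graded Nakayama lemma finishes the proof.
\end{proof}

\subsection{One square}\label{ssec:square}
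Positions $j$ and $j+1$ of the cut are the North and East edges of square $j$ at
stage $j$, and its West and South edges at stage $j-1$.

\begin{lem}\label{lem:square}
Let $1\le j\le n$ and $\rho\in\SS_{m,n+1}$. Write $x=X_{1j}$, $y=Y_{j1}$ and
$f=\phi_j-(Y'X')_{jj}$. If $(\rho,j)$ is in case {\rm(a)} of proposition
\ref{prop:col}, then
\[ N^j_\rho\ \degen\ N^{j-1}_\rho[x,y]/(y). \]
In the other cases,
\[ N^j_\rho\ \degen\ \epsilon\,N^{j-1}_\rho[x,y]/(f)\ \oplus\
\eta\,N^{j-1}_{r_j\rho}[x,y]/(x), \]
where $(\epsilon,\eta)$ is $(1,a_1^{-1})$, $(1,qb_j)$, $(a_1/b_j,1)$, $(1,q)$ in
cases {\rm(b)}, {\rm(c)}, {\rm(d)}, {\rm(e)} respectively.
\end{lem}
\begin{proof}
Let $g_x\in GL_{n+1}$ be the matrix
$\left(\begin{smallmatrix}x&1\\1&0\end{smallmatrix}\right)$ placed in positions
$j,j+1$. The cosets $g_xB_+$ form the complement of the base point in $\PP^1$.
The map
\[ \CC\times S_{j-1}\longrightarrow S_j,\qquad (x,X,Y)\longmapsto(Xg_x,\,g_x^{-1}Y) \]
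is a $T$-equivariant isomorphism. In terms of the names of the rows and columns,
it sets $X_{1j}=x$, replaces $Y_{*i}$ by $Y_{*i}-xY_{ji}$, and changes nothing
else. In particular $\phi_j=\phi_{j-1}-xy$, in agreement with
$R_{j-1}\subset R_j$. The function called $y$ in \S\ref{ssec:rankone} restricts
on $S_{j-1}$ to $(YX)_{j*}=Y_{j1}$, so the two notations agree.

Let $H_k$ and $H^1_k$ be the restrictions to $S_{j-1}$ of the cohomology sheaves
of $F_kM_\rho$ in degrees $0$ and $1$. The isomorphism above identifies
$N^j_\rho$ with the sections of $\tilde M_\rho$ on $\CC\times S_{j-1}$. Thus
\[ N^j_\rho=\bigcup_kH_k,\qquad xH_k\subset H_{k+1},\qquad yH_k\subset H_{k-1}, \]
where $H_k$ consists of the sections with a pole of order at most $k$ at
$x=\infty$. By corollary \ref{cor:CM}, \eqref{eq:tri1} gives exact sequences
\begin{equation}\label{eq:les1}
0\to H_{k-1}\to H_k\to x^kN^{j-1}_\rho\to H^1_{k-1}\to H^1_k\to0.
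\end{equation}
We give $x$ degree $1$, $y$ degree $-1$, and $R_{j-1}$ degree $0$.

In case (a), $H_{-1}=H^1_{-1}=0$. So the filtration by the $H_k$ has associated
graded module $\bigoplus_{k\ge0}x^kN^{j-1}_\rho$. It is generated by $H_0$, and
$yH_0=0$. This is the first claim.

Otherwise let $c=1$ in case (d), and $c=0$ in cases (b), (c), (e). At stage
$j-1$ the column characters in positions $j,j+1$ are $b_*=a_1$ and $b_j$. So
\eqref{eq:tri2} and proposition \ref{prop:col} give
\begin{equation}\label{eq:les2}
0\to H_c\xrightarrow{\ y\ }H_{c-1}\to\eta\,N^{j-1}_{r_j\rho}\to
H^1_c\xrightarrow{\ y\ }H^1_{c-1}\to0.
\end{equation}
Multiplication by $y$ on $H^1_{c-1}$ is the composite of the surjections ending
\eqref{eq:les1} and \eqref{eq:les2}. By the graded Nakayama lemma $H^1_{c-1}=0$,
and then $H^1_k=0$ for all $k\ge c-1$. Consequently
\[ H_c/H_{c-1}\cong\epsilon\,N^{j-1}_\rho,\qquad
H_{c-1}/yH_c\cong\eta\,N^{j-1}_{r_j\rho}, \]
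and $x:H_k/H_{k-1}\to H_{k+1}/H_k$ is bijective for $k\ge c$.

Filter $N^j_\rho$ by
\[ G_k=H_{c+k}\quad(k\ge0),\qquad\qquad G_{-k}=y^{k-1}H_{c-1}\quad(k\ge1). \]
This filtration is compatible with the grading, because $xy$ preserves every
$H_k$. It is exhaustive, and it is separated because $y$ has positive degree
under scaling.

The equation $(YX)_{*j}=0$ on $S_j$ takes the form $xf+\lambda=0$, where
$\lambda=\sum_{i>1}Y_{*i}X_{ij}$ is computed on $S_{j-1}$. So if $h\in H_c$,
both $fh$ and $xfh$ lie in $H_c$, which forces $fh\in H_{c-1}$. We obtain a map
\[ (H_c/H_{c-1})[x,y]/(f)\longrightarrow\gr N^j_\rho. \]
Since $f+xy\in R_{j-1}$, the source is the direct sum of the $x^k(H_c/H_{c-1})$
for $k\ge0$ and the $y^k(H_c/H_{c-1})$ for $k\ge1$. The map is bijective in
degrees $k\ge0$. As $y$ is injective on $H_c$, in degree $-k<0$ it is the inclusion
\[ y^kH_c/y^kH_{c-1}\ \subset\ y^{k-1}H_{c-1}/y^kH_{c-1}. \]
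It is therefore injective, with cokernel
$\bigoplus_{k\ge1}y^{k-1}(H_{c-1}/yH_c)$. The cokernel is killed by $x$, because
$xH_{c-1}\subset H_c$. So $\gr N^j_\rho$ is an extension of the two modules in
the statement. One more degeneration, for the zero grading, splits it.
\end{proof}

\subsection{A row of type $\tp$}
Call a row of tiles $r$ of type $\tp$ \defn{compatible} with $\pi$ if its pipes
reach the North side in the columns $\pi(i)$, the pipe from the West arriving at
$\pi(1)$. Number its pipes accordingly. Let $\pi\backslash r\in\SS_{m-1,n}$
record where pipes $2,\dots,m$ cross its South side. Let $\chi_r$ be the product
of the twists of its tiles, and $I_r\subset R$ the ideal generated by their equations.

\begin{prop}\label{prop:W}
We have
\[ M_\pi\ \degen\ \frac{a_1^{n-m}}{a_2\cdots a_m}\bigoplus_r\chi_r\,
M_{\pi\backslash r}\otimes_{\CC[X',Y']}R/I_r, \]
where $r$ runs over the rows of type $\tp$ compatible with $\pi$.
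\end{prop}
\begin{proof}
Start from \eqref{eq:start} and apply lemma \ref{lem:square} for $j=n,\dots,1$,
to all summands at once. These steps can be composed. Indeed $R_j/(x)$,
$R_j/(y)$ and $R_j/(f)$ are free over $R_{j-1}$ on monomials in $x,y$, and
$x,y,f$ have degree $0$ in all later steps. So tensoring with these rings
commutes with the later degenerations.

A summand is indexed by a sequence $\pi=\rho^{(n)},\dots,\rho^{(0)}$. Draw in
square $j$ a blank, an elbow or a straight tile, according as we divided by $y$,
$f$ or $x$. Then $\rho^{(j)}$ records the pipes crossing the cut at stage $j$.
The equations are those of the tiles, and the factors $\epsilon,\eta$ are those
in the first line of \eqref{eq:twists}. By lemma \ref{lem:end}, the summand is
nonzero exactly when pipe $1$ crosses the West edge, that is, when the row is
compatible with $\pi$. That lemma and \eqref{eq:start} give the prefactor.
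Finally, $\phi$ acts by zero throughout, so we may set $\phi=0$.
\end{proof}

\subsection{A row of type $\bt$}
For a row of type $\bt$ we make the mirror definitions. The entering pipe is now
numbered $m$, and $X',Y'$ omit the last row of $X$ and the last column of $Y$.

\begin{prop}\label{prop:E}
We have
$M_\pi\degen\bigoplus_r\chi_r\,M_{\pi\backslash r}\otimes_{\CC[X',Y']}R/I_r$,
where $r$ runs over the rows of type $\bt$ compatible with $\pi$.
\end{prop}
\begin{proof}
Apply $\iota$ to proposition \ref{prop:W} for $\bar\pi$, and use lemma
\ref{lem:easy}\textit{(3)} in sizes $m$ and $m-1$. If $\bar r$ is the mirror
image of $r$, then $\iota$ carries $I_{\bar r}$ to $I_r$. So only the characters
need checking. With $d=n-m$, the summand for $r$ is twisted by
\[ \frac{(a_1\cdots a_m)^d}{q^{|k(\bar\pi)|}}\cdot
\frac{q^{d-m+1}a_1\cdots a_{m-1}}{a_m^d}\cdot\iota(\chi_{\bar r})\cdot
\frac{q^{|k(\bar\pi\backslash\bar r)|}}{(a_1\cdots a_{m-1})^{d+1}}
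=q^e\,\iota(\chi_{\bar r}), \]
where
\[ e=\big(|k(\bar\pi\backslash\bar r)|+d+1\big)-\big(|k(\bar\pi)|+m\big)
=|k(\rho^{(0)})|-|k(\rho^{(n)})| \]
for the sequence $\rho^{(j)}$ attached to $\bar r$. In passing from $\rho^{(j)}$
to $\rho^{(j-1)}$, a horizontal tile raises $|k|$ by one, a vertical tile lowers
it by one, and the other tiles preserve it. So a horizontal tile of $r$
contributes $q\,\iota(a_1^{-1})=a_m$, and a vertical tile in column $j$
contributes $q^{-1}\iota(qb_{n+1-j})=b_j^{-1}$. Mirroring reverses the numbering
of the pipes as well as left and right, so it preserves inverted tiles. This
gives the second line of \eqref{eq:twists}.
\end{proof}

\subsection{Assembling the rows}
\begin{proof}[Proof of parts (3) and (4) of theorem \ref{thm:main}]
Induct on $m$, starting from $M_\pi=\CC$ for $m=0$. Apply proposition
\ref{prop:W} or \ref{prop:E} according to $\beta_1$, and then degenerate each
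$M_{\pi\backslash r}$ using $(\beta_2,\dots,\beta_m)$. As in the proof of
proposition \ref{prop:W}, the equations of the top row have degree $0$ in these
later steps, and imposing them commutes with degenerating. The final summands
are indexed by the pipe dreams $\delta$ of type $\beta$ and connectivity $\pi$.
Each is a twist of $R$ modulo the equations of all the tiles, which is
$\OO_{V_\delta}$. The prefactors of the $\tp$ rows multiply to $\chi_\beta$, so
the twist is $\chi_\delta$.

Degeneration preserves the $T$-character, and hence the $K$-class. The class of
the complete intersection $V_\delta$ is given by its Koszul complex, after
omitting $m$ elbow equations of character $q$. This proves \textit{(4)}.
\end{proof}

\section{Embedded components}
Diagonal degenerations of matrix Schubert varieties can be nonreduced, because
distinct bumpless pipe dreams can have the same blank tiles \cite{HPW,KW}. The
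permutation $214365$ is a known example (see e.g.\ \cite{StY}). Our observation
is that these nilpotents lift to $D^\beta_\pi$.

\begin{proof}[Proof of theorem \ref{thm:emb}]
Let $I$ and $J$ be the ideals of $E_\pi$ and $D_\pi^\beta$. Both are homogeneous
for the degree in $X$, and initial ideals are formed degree by degree. So
$J_0=J\cap\CC[Y]$ is the iterated initial ideal of $I\cap\CC[Y]$, which by (E2)
is the ideal of $\overline{B_+\pi^TB_-}$. It suffices to find $\pi$ for which
$J_0$ is not radical. Indeed $J$ is then not radical, so $R/J$ and $R/\sqrt J$
have different Hilbert functions. And $D^\beta_\pi$, being generically reduced,
must then have embedded components.

First let $m=n=6$, $\beta=(\tp,\dots,\tp)$ and $\pi=\tau=214365$. The variety
$\overline{B_+\tau^TB_-}$ has codimension $3$. Its degree is the number of pipe
dreams of connectivity $\tau$ with exactly three blanks. This is the bumpless
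pipe dream formula, obtained in \cite[\S4.3 and \S3.3]{KZ} as the $A$-leading
form of $[E_\tau]=\sum_\delta[V_\delta]$.

On the other hand, $V_\delta$ projects onto the co\"ordinate space where
$Y_{ji}=0$ for each blank $(i,j)$ of $\delta$, and the zero set of $J_0$ is the
union of these spaces. If $J_0$ were radical, its degree would be the number of
\emph{distinct} three-element sets of blanks. But the two pipe dreams
\[
\pd{{c,j,v,v,v,v},{j,r,c,j,v,v},{h,j,v,r,j,v},{h,h,j,v,r,j},{h,h,h,c,j,o},{h,h,h,j,o,o}}
\qquad\qquad
\pd{{c,j,v,v,v,v},{j,r,j,v,v,v},{h,c,h,j,v,v},{h,j,r,h,c,j},{h,h,j,r,j,o},{h,h,h,j,o,o}}
\]
both have connectivity $\tau$ and blanks $(5,6),(6,5),(6,6)$. So $J_0$ is not radical.

In general, after applying $\iota$ if necessary, we may assume that $\beta$
contains six letters $\tp$. Then pipes $1,\dots,6$ enter $\tp$ rows. Take
$\pi(i)=n-6+\tau(i)$ for $i\le6$, and $\pi(i)=m+1-i$ for $i>6$. By the rank
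conditions defining matrix Schubert varieties \cite{Fu}, $\overline{B_+\pi^TB_-}$
is the product of a co\"ordinate space with the variety for $\tau$, placed in the
last six rows and first six columns of $Y$. The weights on this block differ
from those in the $6\times6$ case by a constant in each column, which does not
change initial ideals. Hence $J_0$ is generated by the nonradical ideal above
together with some other variables, and it is again not radical.
\end{proof}

\begin{thebibliography}{KMY09}
\bibitem[BR12]{BR} R.~Bezrukavnikov and S.~Riche, \emph{Affine braid group actions
on derived categories of Springer resolutions}, Ann. Sci. \'Ec. Norm. Sup\'er.
\textbf{45} (2012), 535--599, arXiv:1101.3702.
\bibitem[BHS19]{BHS} C.~Breuil, E.~Hellmann and B.~Schraen, \emph{A local model for
the trianguline variety and applications}, Publ. Math. IH\'ES \textbf{130} (2019), 299--412.
\bibitem[Fu92]{Fu} W.~Fulton, \emph{Flags, Schubert polynomials, degeneracy loci,
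and determinantal formulas}, Duke Math. J. \textbf{65} (1992), 381--420.
\bibitem[GZJ21]{GZ} A.~Garbali and P.~Zinn-Justin, \emph{Shuffle algebras, lattice
paths and the commuting scheme}, arXiv:2110.07155.
\bibitem[HPW20]{HPW} Z.~Hamaker, O.~Pechenik and A.~Weigandt, \emph{Gr\"obner
geometry of Schubert polynomials through ice}, arXiv:2003.13719.
\bibitem[Ha77]{Ha} R.~Hartshorne, \emph{Algebraic geometry}, Springer, 1977.
\bibitem[KT06]{KT} M.~Khovanov and R.~Thomas, \emph{Braid cobordisms, triangulated
categories, and flag varieties}, arXiv:math/0609335.
\bibitem[KW21]{KW} P.~Klein and A.~Weigandt, \emph{Bumpless pipe dreams encode
Gr\"obner geometry of Schubert polynomials}, arXiv:2108.08370.
\bibitem[Kn05]{Kn} A.~Knutson, \emph{Some schemes related to the commuting variety},
J. Algebraic Geom. \textbf{14} (2005), 283--294.
\bibitem[KM05]{KM} A.~Knutson and E.~Miller, \emph{Gr\"obner geometry of Schubert
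polynomials}, Ann. of Math. \textbf{161} (2005), 1245--1318.
\bibitem[KMY09]{KMY} A.~Knutson, E.~Miller and A.~Yong, \emph{Gr\"obner geometry of
vertex decompositions and of flagged tableaux}, J. Reine Angew. Math. \textbf{630} (2009), 1--31.
\bibitem[KZJ16]{KZGG} A.~Knutson and P.~Zinn-Justin, \emph{Grassmann--Grassmann
conormal varieties, integrability, and plane partitions}, arXiv:1612.04465.
\bibitem[KZJ24]{KZann} A.~Knutson and P.~Zinn-Justin, \emph{Generic pipe dreams,
lower-upper varieties, and Schwartz--MacPherson classes}, arXiv:2411.11208.
\bibitem[KZJ25]{KZ} A.~Knutson and P.~Zinn-Justin, \emph{Hybrid pipe dreams for the
lower-upper scheme}, arXiv:2509.01857.
\bibitem[Ri08]{Ri} S.~Riche, \emph{Geometric braid group action on derived
categories of coherent sheaves}, Represent. Theory \textbf{12} (2008), 131--169.
\bibitem[SY26]{SY} J.~Sempliner and X.~Yang, \emph{On the normality of the
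commuting scheme}, arXiv:2609.27360.
\bibitem[StY23]{StY} A.~Stelzer and A.~Yong, \emph{Combinatorial commutative
algebra rules}, arXiv:2306.00737.
\end{thebibliography}
\end{document}
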